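\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\mop}{\mathsf{L}}
\newcommand{\naf}{\mathit{not}\,}
\newcommand{\HP}{\mathit{HP}}
\newcommand{\EB}{\mathit{EB}}
\newcommand{\EH}{\mathit{EH}}
\newcommand{\HPv}{\mathit{HP}^{\vee}}
\newcommand{\EBv}{\mathit{EB}^{\vee}}
\newcommand{\oga}{\mathit{oga}}
\newcommand{\ogr}{\mathit{og}}
\newcommand{\sX}{\mathrm{X}}
\newcommand{\sE}{\mathrm{E}}
\newcommand{\sA}{\mathrm{A}}
\newcommand{\sU}{\mathrm{U}}
\newcommand{\sS}{\mathrm{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\LP}{\mathcal{LP}}
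\newcommand{\FoL}{\mathit{FoL}}
\newcommand{\Uni}{\mathit{Uni}}
\newcommand{\Horn}{\mathit{Horn}}
\newcommand{\gHorn}{\mathit{gHorn}}
\newcommand{\Prop}{\mathit{Prop}}
\DeclareMathOperator{\at}{at}

\title{Exact Conditions for Interchanging Autoepistemic Embeddings of Logic Programs in Knowledge Base Combination}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Bruijn, Eiter, Polleres, and Tompits combine a first-order theory with a logic program by embedding the program into first-order autoepistemic logic. For six syntactic classes of theories, they determine which embeddings yield corresponding stable expansions under the any-name semantics. We replace these classes by necessary and sufficient conditions. For each pair of embeddings, each of their classes of programs, and each level of correspondence, we identify exactly the theories that make the pair interchangeable in the presence of arbitrary ground data, under both the any-name and the all-name semantics. For ground programs the decisive condition is convexity. For non-ground programs, interchangeability forces all models of the theory to have a single element, except for one pair under the all-name semantics, which characterizes the Horn theories. We also give criteria that do not refer to data, and we complete the classification under the unique names and standard names assumptions, which had been left open. The known correspondences all survive under unique names, but some fail under standard names.
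\end{abstract}

\section{Introduction}

Knowledge on the Semantic Web often comes in two parts: an ontology, which is a classical first-order (FO) theory $\Phi$, and a set of nonmonotonic rules, which is a logic program $P$. De Bruijn, Eiter, Polleres, and Tompits \cite{BEPT} give the pair a joint meaning by translating $P$ into Konolige's first-order autoepistemic logic (FO-AEL) \cite{Kon} and adding $\Phi$. They study five distinct translations, called $\HP$, $\EB$, $\EH$, $\HPv$, and $\EBv$. All five capture the stable models of $P$, but they can disagree once $\Phi$ is added.

The main theorem of that paper \cite[Theorem~6.2]{BEPT} lists the agreements that hold uniformly for six classes of theories: arbitrary, universal, Horn, generalized Horn, propositional, and empty. To our knowledge it is the most complete comparison available. However, a negative entry in that list says only that \emph{some} theory in the class separates two embeddings. It does not tell the owner of a particular ontology whether the choice matters.

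\begin{example}\label{ex:intro}
Let $\Phi$ consist of the sentence
\[
\forall x.\,\mathit{Patient}(x)\supset\exists y.\,\mathit{treatedBy}(x,y)\land(\mathit{Doctor}(y)\lor\mathit{Nurse}(y)).
\]
It is neither universal nor generalized Horn, so only the results for arbitrary theories in \cite{BEPT} apply. We shall see that all five embeddings nevertheless agree on ground atoms, for every ground program and whatever ground facts are added to $\Phi$.

Now add $\mathit{Patient}(\mathrm{bob})$ to $\Phi$ and take the non-ground program
\[
\mathit{insured}(\mathrm{ann});\qquad \mathit{alert}\leftarrow\mathit{Patient}(x),\ \naf\mathit{insured}(x).
\]
The embeddings now disagree, because they differ in how they treat the possibility that $\mathrm{bob}=\mathrm{ann}$. We shall see that such a disagreement can be produced over every ontology that admits two individuals.
\end{example}

Two further questions remain from \cite{BEPT}. The comparison there is made for only one of Konolige's two semantics, the any-name semantics. Moreover, the effect of the unique names and standard names assumptions is left as an open problem, with the expectation that the positive results carry over \cite[Section~8.1]{BEPT}.

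\medskip\noindent This paper makes three contributions.
\begin{enumerate}
\item We classify \emph{all} FO theories, with equality and function symbols, according to the embeddings that they make interchangeable for all ground data and all programs of a given class (Theorem~\ref{th:main}). The classification covers the any-name and the all-name semantics. It shows that the right hypothesis for ground programs is convexity, which is strictly weaker than being generalized Horn. It also reveals a correspondence that exists only under the all-name semantics.

\item We give exact criteria that involve no added data, for theories without equality or without function symbols (Theorem~\ref{th:nodata}). In particular, the results of \cite{BEPT} for propositional theories extend to all universal theories without function symbols, and those for the empty theory extend to all such Horn theories.

\item We determine all correspondences for the six classes under unique names and under standard names (Theorem~\ref{th:names}). The expectation in \cite{BEPT} is correct for the first assumption and incorrect for the second.
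\end{enumerate}

Sections~\ref{sec:prelim} and~\ref{sec:ael} supply the definitions, and Section~\ref{sec:ground} reduces combinations to ground ones. The main results are in Sections~\ref{sec:comb} and~\ref{sec:names}. Sections~\ref{sec:web}--\ref{sec:concl} cover applications, limitations, related work, and conclusions. The longer proofs for Sections~\ref{sec:comb} and~\ref{sec:names} are given in the appendix.

\section{Preliminaries}\label{sec:prelim}

\subsection{First-Order Logic}

Signatures are countable, equality is available, and theories may be infinite. Constants count as function symbols. The signature $\Sigma_\Phi$ consists of the symbols that occur in $\Phi$. By \emph{data} we mean a set of ground literals, possibly with equality and with new symbols.

A \emph{name} is a ground term, and an individual is \emph{named} if some name denotes it. If there are names, the named individuals of an interpretation form a countable substructure, its \emph{named part}. An interpretation has \emph{unique names} if distinct names denote distinct individuals. It has \emph{standard names} if, moreover, every individual is named.

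The \emph{trace} of an interpretation is the set of ground atoms true in it, equalities included. For a class $\K$ of interpretations, $\at(\K)$ is the set of ground atoms true in all its members; thus $\at(\emptyset)$ contains every ground atom. Sets of the form $\at(\K)$ are \emph{closed}. A closed set contains every $t=t$, and if it contains $s=t$, it is invariant under replacing $s$ by $t$. For a theory $\Psi$ we write $\at(\Psi)$ for the set of ground atoms that it entails.

The six classes of \cite{BEPT} are denoted $\FoL$, $\Uni$, $\Horn$, $\gHorn$, $\Prop$, and $\{\emptyset\}$. A $\gHorn$ theory consists of sentences $(\forall)\,b_1\land\dots\land b_n\supset\exists\vec y.h$, where the $b_i$ are atoms and $h$ is an atom or falsity. In a $\Horn$ theory $\vec y$ is empty. We use ``universal'' and ``Horn'' up to logical equivalence.

\begin{definition}
Let $\Phi$ be an FO theory.
\begin{enumerate}
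\item $\Phi$ is \emph{convex} if, for every finite set $A$ of ground atoms and all ground atoms $\alpha_1,\dots,\alpha_n$ ($n\ge1$) over any extension of $\Sigma_\Phi$, $\Phi\cup A\models\alpha_1\lor\dots\lor\alpha_n$ implies $\Phi\cup A\models\alpha_i$ for some $i$.
\item $\Phi$ is \emph{singular} if $\Phi\models\forall x\forall y.\,x=y$.
\item An extension $w$ of a structure $v$ is a \emph{padding} of $v$ if every tuple with a component outside $v$ belongs to no relation of $w$ (other than equality) and is mapped outside $v$ by every function. $\Phi$ is \emph{weakly universal} if every countable substructure of a model of $\Phi$ has a padding that is a model of $\Phi$.
\end{enumerate}
\end{definition}

We use two classical facts. By the \L o\'s--Tarski and L\"owenheim--Skolem theorems, $\Phi$ is universal iff every countable substructure of a model of $\Phi$ is a model of $\Phi$ \cite{CK}. By McKinsey's theorem, $\Phi$ is Horn iff it is universal and convex \cite{McK}. Every universal theory is weakly universal, and $\{\exists x.\lnot p(x)\}$ shows that the converse fails.

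\begin{lemma}\label{lem:convex}
Every $\gHorn$ theory is convex. If $\Phi$ is convex and $D$ is data, then the traces of the models of $\Phi\cup D$, over any fixed signature, are closed under intersections of nonempty families.
\end{lemma}
\begin{proof}
Sentences in $\gHorn$ are preserved by finite direct products, and the trace of a product is the intersection of the traces of its factors. So a product of countermodels to the $\alpha_i$ refutes their disjunction.

Now let $I$ be the intersection of a nonempty family of traces of models of $\Phi\cup D$. If $\Phi\cup I\cup\{\lnot\alpha\mid\alpha\notin I\}$ were inconsistent, compactness and convexity would give $\Phi\cup I\models\alpha$ for some $\alpha\notin I$. But some member of the family omits $\alpha$. Hence $\Phi$ has a model with trace $I$, and this model satisfies $D$.
\end{proof}

The theory in Example~\ref{ex:intro} is not preserved by products, so it is not equivalent to a $\gHorn$ theory. It is convex, because every interpretation becomes a model, with the same trace, when we add a new doctor who treats everyone.

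\subsection{Logic Programs}

A \emph{program} is a possibly infinite set of rules
\begin{equation}\label{eq:rule}
h_1\mid\dots\mid h_l\leftarrow b_1,\dots,b_m,\ \naf c_1,\dots,\naf c_n\qquad(l\ge1)
\end{equation}
built from equality-free atoms. The sets of the $h_k$, $b_i$, and $c_j$ are denoted $H$, $B^+$, and $B^-$. A program is \emph{normal} if $l=1$ in every rule, and \emph{safe} if in every rule all variables occur in $B^+$. The classes of ground, safe, and arbitrary programs are $g\LP$, $s\LP$, and $\LP$. Their restrictions to normal programs are $gn\LP$, $sn\LP$, and $n\LP$. The signature $\Sigma_P$ consists of the symbols of $P$, with a constant added if $P$ has variables but no constant.

We say that $P$ \emph{covers} $\Phi$ if every function symbol of $\Phi$ belongs to $\Sigma_P$. We call $\Phi$ \emph{universal for} $P$ if $\Phi$ is universal, or if $P$ is safe and $\Phi$ is weakly universal.

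\begin{lemma}\label{lem:trim}
Let $\Phi$ be universal for $P$, and let $w$ be a model of $\Phi$ over a signature that includes $\Sigma_P$ and a constant. Then $\Phi$ has a model $w'$ with the same trace such that, for each rule of $P$, every assignment satisfying $B^+$ in $w'$ gives named values to all variables of the rule.
\end{lemma}
\begin{proof}
Let $v$ be the named part of $w$. If $\Phi$ is universal, take $w'=v$. Otherwise, pad the $\Sigma_\Phi$-reduct of $v$ to a model of $\Phi$, and interpret the remaining symbols so that the result $w'$ is a padding of $v$. If a variable has its value outside $v$, so does every term containing it. Every equality-free atom containing the variable is then false, and the claim follows from safety.
\end{proof}

\section{First-Order Autoepistemic Logic}\label{sec:ael}

FO-AEL adds a modal operator $\mop$ to first-order logic; formulas without it are \emph{objective}. Formulas are evaluated in an interpretation $w$ \emph{relative to} a set $\Gamma$ of sentences. Connectives and quantifiers are classical. Let $\phi$ have the free variables $\vec x$, and assign them the individuals $\vec d$. If some $d_i$ is unnamed, $\mop\phi$ is false. Otherwise $\mop\phi$ is true
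\begin{itemize}
\item under the \emph{any-name semantics} $\sE$, iff $\phi(\vec t\,)\in\Gamma$ for some tuple $\vec t$ of names denoting $\vec d$;
\item under the \emph{all-name semantics} $\sA$, iff $\phi(\vec t\,)\in\Gamma$ for every such tuple.
\end{itemize}
Under $\sE$ and $\sA$ all interpretations are \emph{admissible}. The semantics $\sU$ and $\sS$ admit only interpretations with unique names and standard names, respectively; there the two clauses coincide. A \emph{stable expansion} of $\Psi$ is a set $T$ that consists of exactly the sentences true, relative to $T$, in all admissible interpretations that satisfy $\Psi$ relative to $T$.

We write $\Psi\equiv_x\Psi'$ if the stable expansions of $\Psi$ and those of $\Psi'$ have the same restrictions to the formulas of \emph{level} $x$. The levels are, in order of increasing strength, objective ground atoms ($\oga$), objective ground formulas ($\ogr$), objective sentences ($o$), and all sentences ($\epsilon$, usually omitted).

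\begin{definition}[\cite{BEPT}]
The embeddings translate a rule \eqref{eq:rule} into the universal closure of
\[
\begin{array}{ll}
\bigwedge_i b_i\land\bigwedge_j\lnot\mop c_j\supset\bigvee_k h_k&\text{for $\HP$ and $\HPv$},\\[.5ex]
\bigwedge_i(b_i\land\mop b_i)\land\bigwedge_j\lnot\mop c_j\supset\bigvee_k h_k&\text{for $\EB$ and $\EBv$},\\[.5ex]
\bigwedge_i(b_i\land\mop b_i)\land\bigwedge_j\lnot\mop c_j\supset\bigvee_k(h_k\land\mop h_k)&\text{for $\EH$}.
\end{array}
\]
The \emph{combination} $\iota_\chi(\Phi,P)$ has the signature $\Sigma=\Sigma_\Phi\cup\Sigma_P$. It consists of $\Phi$, the $\chi$-translations of the rules of $P$, and the \emph{UNA axioms} $\lnot\mop(s=t)\supset s\neq t$ for all distinct names $s,t$ of $\Sigma_P$. For $\HPv$ and $\EBv$ it also contains the \emph{PIA axioms} $\alpha\supset\mop\alpha$ for all ground atoms $\alpha$ of $\Sigma_P$.
\end{definition}

The embeddings $\HP$ and $\EB$ are defined only for normal programs, and every comparison is restricted to programs for which the embeddings concerned are defined. Our $\EH$ stands for both $\EH$ and $\EH^\vee$ of \cite{BEPT}, which are identical on normal programs. The embeddings fall into three groups:
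\[
\{\HP\},\qquad\{\EB,\EH\},\qquad\{\HPv,\EBv\}.
\]
Two distinct embeddings are \emph{twins} if they lie in the same group, and a \emph{mixed pair} otherwise.

Given $\Phi$ and $P$, let $\K_\chi(M)$ be the class of admissible models of $\iota_\chi(\Phi,P)$ relative to a set $M$ of ground atoms. We call $M$ a \emph{base} of $\chi$ if $M=\at(\K_\chi(M))$. The next lemma is a variant of \cite[Proposition~3.4]{BEPT}.

\begin{lemma}\label{lem:base}
Restriction to ground atoms is a bijection from the stable expansions of $\iota_\chi(\Phi,P)$ to the bases of $\chi$. The expansion with base $M$ depends only on the class $\K_\chi(M)$, and its objective sentences are those true throughout that class.
\end{lemma}
\begin{proof}
Only atoms occur under $\mop$ in the combination, so its models relative to $T$ depend only on the ground atoms in $T$. For any class $\K$, exactly one set $T$ consists of the sentences true throughout $\K$ relative to $T$. It is obtained by recursion on the nesting depth of $\mop$, and its ground atoms are $\at(\K)$.
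\end{proof}

Thus $\equiv_\oga$ means having the same bases. For $\equiv_\ogr$ it suffices that, in addition, the two classes of models have the same traces at each base. For $\equiv$ it suffices that these classes are equal.

\section{Grounding the Embeddings}\label{sec:ground}

Fix a semantics $\sX\in\{\sE,\sA,\sU,\sS\}$, a theory $\Phi$, and a program $P$. We say that $\Phi$ has the \emph{$\sX$-intersection property} if, over every signature extending $\Sigma_\Phi$, the traces of its admissible models are closed under intersections of nonempty families. By Lemma~\ref{lem:convex}, convex theories have this property for $\sE$ and $\sA$, and also for $\sU$, since uniqueness of names can be stated as data. Horn theories have it for $\sS$ too, as one sees by passing to named parts.

Let $G$ be the set of ground instances of $P$ over $\Sigma$. Define $\GG_\chi(M)$ like $\K_\chi(M)$, but with the rules of $G$ in place of those of $P$; the UNA and PIA axioms still refer to $\Sigma_P$. Call $M$ a \emph{ground base} of $\chi$ if $M=\at(\GG_\chi(M))$.

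For closed $M$, whether an admissible model of $\Phi$ belongs to $\GG_\chi(M)$ depends only on its trace $W$. The UNA axioms say that the equalities between $\Sigma_P$-names in $W$ lie in $M$. The PIA axioms say the same of all $\Sigma_P$-atoms. Finally, each rule in $G^M=\{r\in G\mid B^-(r)\cap M=\emptyset\}$ imposes the condition
\[
\begin{array}{ll}
B^+\subseteq W\Rightarrow H\cap W\ne\emptyset&\text{for $\HP$ and $\HPv$},\\
B^+\subseteq W\cap M\Rightarrow H\cap W\ne\emptyset&\text{for $\EB$ and $\EBv$},\\
B^+\subseteq W\cap M\Rightarrow H\cap W\cap M\ne\emptyset&\text{for $\EH$}.
\end{array}
\]
We write $W\models G^M$ if the first condition holds for all these rules. For ground $P$, parts (1) and (2) of the next lemma are essentially \cite[Propositions~6.5 and~6.6]{BEPT}. Part (3) builds on the use of intersections in the proof of \cite[Proposition~6.7]{BEPT}.

\begin{lemma}\label{lem:ground}\leavevmode
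\begin{enumerate}
\item If $P$ is normal and $M$ is a ground base of $\EB$ or $\EH$, then $\GG_\EB(M)=\GG_\EH(M)$.
\item If $G$ is over $\Sigma_P$, then $\GG_{\HPv}(M)=\GG_{\EBv}(M)$ for every closed $M$.
\item If $\Phi$ has the $\sX$-intersection property, and $P$ is normal or $G$ is over $\Sigma_P$, then all embeddings have the same ground bases.
\end{enumerate}
\end{lemma}
\begin{proof}
If $P$ is normal and $M$ is a ground base of some $\chi$, then $M\models G^M$. Indeed, if $B^+\subseteq M$, every member of $\GG_\chi(M)$ satisfies $B^+$ and hence the head, which therefore lies in $M$. This gives (1). In (2), the PIA axioms make $B^+\subseteq W$ equivalent to $B^+\subseteq W\cap M$.

For (3), let $M$ be a ground base of $\chi$, and let $\gamma$ be any embedding. If $\GG_\chi(M)$ is empty, $M$ contains all ground atoms. The conditions for all embeddings then coincide, and $M$ is a ground base of $\gamma$.

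Otherwise, let $\mathcal W$ be the set of traces of admissible models of $\Phi$ that satisfy the UNA axioms relative to $M$. It is closed under nonempty intersections, so $M\in\mathcal W$. We have:
\begin{enumerate}
\item[(a)] every $W\in\mathcal W$ with $W\subseteq M$ and $W\models G^M$ is the trace of a member of $\GG_\gamma(M)$;
\item[(b)] $M\models G^M$;
\item[(c)] if $W$ is the trace of a member of $\GG_\gamma(M)$, then $W\cap M\models G^M$.
\end{enumerate}
Claim (a) is immediate from the conditions. For normal $P$, (b) was shown above. It implies (c), since the head of a rule with $B^+\subseteq W\cap M$ lies in both $W$ and $M$. If $P$ is not normal, then $\gamma\in\{\EH,\HPv,\EBv\}$, and (c) follows from the condition for $\EH$ or from the PIA axioms. In this case (b) is (c) with $\gamma=\chi$.

By (a) and (b), $M$ is the trace of a member of $\GG_\gamma(M)$. Let $W$ be the trace of any member. Then $W\cap M\in\mathcal W$. By (c), and by (a) applied to $\chi$, the set $W\cap M$ is the trace of a member of $\GG_\chi(M)$. Hence $M\subseteq W$, and so $M=\at(\GG_\gamma(M))$.
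\end{proof}

\begin{proposition}\label{prop:ground}
For ground $P$, twins satisfy $\iota_\chi(\Phi,P)\equiv\iota_\gamma(\Phi,P)$. If $\Phi$ has the $\sX$-intersection property, all embeddings agree at level $\oga$.
\end{proposition}
\begin{proof}
Apply Lemmas~\ref{lem:base} and~\ref{lem:ground} with $G=P$.
\end{proof}

For non-ground programs we use the following observation. Let $M$ be closed, and suppose that every equality between names that holds in $w$ lies in $M$. Then, under each semantics, for every atom $\alpha(\vec x)$ and all names $\vec t$,
\begin{equation}\label{eq:exact}
\mop\alpha(\vec x)\text{ holds at }\vec t^{\,w}\text{ relative to }M\quad\text{iff}\quad\alpha(\vec t\,)\in M.
\end{equation}
The reason is that any two names of the same individual are interchangeable in $M$.

\begin{lemma}\label{lem:grounding}
Suppose that $\sX\in\{\sU,\sS\}$ or that $P$ covers $\Phi$, and let $M$ be closed.
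\begin{enumerate}
\item If $\sX=\sS$, or if $P$ is safe and $\chi\in\{\EB,\EH,\EBv\}$, then $\K_\chi(M)=\GG_\chi(M)$.
\item If $\Phi$ is universal for $P$, then $\K_\chi(M)$ and $\GG_\chi(M)$ have the same traces.
\end{enumerate}
In both cases the bases of $\chi$ are its ground bases.
\end{lemma}
\begin{proof}
We may assume that $P$ is not ground, so that $\Sigma$ has a constant. By admissibility or by the UNA axioms, \eqref{eq:exact} applies to the members of both classes. Hence the translations of $G$ say precisely that the translations of $P$ hold at all named individuals. In particular, $\K_\chi(M)\subseteq\GG_\chi(M)$.

Under $\sS$ there are no other individuals. In the other case of (1), an unnamed value of a variable falsifies some $\mop b_i$ in the antecedent. For (2), Lemma~\ref{lem:trim} turns each member of $\GG_\chi(M)$ into a member of $\K_\chi(M)$ with the same trace.
\end{proof}

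If $P$ covers $\Phi$, then $G$ is over $\Sigma_P$. Lemmas~\ref{lem:base}, \ref{lem:ground}, and~\ref{lem:grounding} therefore give the following, where $\iota_\chi$ abbreviates $\iota_\chi(\Phi,P)$.

\begin{proposition}\label{prop:rigid}
Suppose that $\sX\in\{\sU,\sS\}$ or that $P$ covers $\Phi$.
\begin{enumerate}
\item If $P$ is safe or $\sX=\sS$, then $\iota_\EB\equiv\iota_\EH$. If $\Phi$ is universal, then $\iota_\EB\equiv_\ogr\iota_\EH$.
\item Let $P$ cover $\Phi$. If $\Phi$ is universal for $P$, then $\iota_{\HPv}\equiv_\ogr\iota_{\EBv}$. If $\sX=\sS$, then $\iota_{\HPv}\equiv\iota_{\EBv}$.
\item Let $\Phi$ have the $\sX$-intersection property, and let $P$ be normal or cover $\Phi$. If $P$ is safe, then $\EB$, $\EH$, and $\EBv$ agree at level $\oga$. If $\Phi$ is universal for $P$ or $\sX=\sS$, then all embeddings do.
\end{enumerate}
\end{proposition}

\section{Combinations with First-Order Theories}\label{sec:comb}

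Throughout this section $\sX\in\{\sE,\sA\}$. We state the main theorem, derive it from five partial results, and then consider theories to which no data is added.

\subsection{Exact Conditions for Interchangeability}

Let $\mathcal Y$ be a class of programs. We call $\chi$ and $\gamma$ \emph{interchangeable over $\Phi$} for $\mathcal Y$ at level $x$ if
\[
\iota_\chi(\Phi\cup D,P)\equiv_x\iota_\gamma(\Phi\cup D,P)\quad\text{for all data $D$ and all $P\in\mathcal Y$.}
\]
In description logic terms, the TBox is fixed while the ABox and the rules vary.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c||c|c|c|}
\hline
pair & level & $g\LP$, $gn\LP$ & $s\LP$, $sn\LP$ & $\LP$, $n\LP$\\
\hline\hline
twins & any & no condition & singular & singular\\
\hline
mixed & $\ogr,o,\epsilon$ & inconsistent & inconsistent & inconsistent\\
\hline
mixed, except next row & $\oga$ & convex & convex, singular & convex, singular\\
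\hline
$\HP,\HPv$ under $\sA$ & $\oga$ & convex & convex, weakly universal & Horn\\
\hline
\end{tabular}
\caption{Necessary and sufficient conditions on $\Phi$. Where two are listed, both are required.}
\label{tab:main}
\end{table}

\begin{theorem}\label{th:main}
Let $\Phi$ be any FO theory. Under both the any-name and the all-name semantics, two distinct embeddings are interchangeable over $\Phi$ for a class of programs at a given level if and only if $\Phi$ satisfies the corresponding condition in Table~\ref{tab:main}. Under the any-name semantics, the same holds when data and programs are required to be finite.
\end{theorem}

The theorem decides the question of \cite[Theorem~6.2]{BEPT} for every class $\mathcal X$ of theories that is closed under adding data: a correspondence holds throughout $\mathcal X$ iff every member of $\mathcal X$ satisfies the condition. The classes $\FoL$, $\Uni$, $\Horn$, and $\gHorn$ are four instances. Three features of the table deserve mention.
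\begin{itemize}
\item For ground programs, one condition governs all eight mixed pairs at level $\oga$. If one of them is interchangeable, all are.
\item For non-ground programs under $\sE$, every theory that has a model with at least two individuals separates all ten pairs. The proof adds at most three literals, in fresh symbols.
\item Under $\sA$ exactly one pair escapes this collapse. For that pair and arbitrary normal programs, being Horn is necessary as well as sufficient.
\end{itemize}

\subsection{Derivation of the Results}

Beyond ground atoms, a single rule in fresh symbols distinguishes the three groups.

\begin{proposition}\label{prop:og}
If $\Phi$ is consistent, $p$ and $q$ are fresh, and $P=\{q\leftarrow p\}$, then $\iota_\chi(\Phi,P)\not\equiv_\ogr\iota_\gamma(\Phi,P)$ for every mixed pair.
\end{proposition}

On ground atoms, every failure of convexity can be detected.

\begin{proposition}\label{prop:nonconvex}
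If $\Phi$ is not convex, then for every mixed pair there are finite data $D$ and a ground normal program $P$ with one rule such that $\iota_\chi(\Phi\cup D,P)\not\equiv_\oga\iota_\gamma(\Phi\cup D,P)$.
\end{proposition}

The difficulty is that a program which mentions the disjuncts also introduces UNA axioms, and these may resolve the disjunction. The proof selects a disjunct that can be mentioned without this side effect.

The next two results concern variables.

\begin{proposition}\label{prop:singular}
Let $\Phi$ be singular, and let $P_a$ result from $P$ by replacing all variables with a constant $a\in\Sigma_P$. Then $\iota_\chi(\Phi,P)\equiv\iota_\chi(\Phi,P_a)$ for every $\chi$.
\end{proposition}

\begin{proposition}\label{prop:nonsingular}
Suppose that $\Phi$ is not singular and $\chi\ne\gamma$. If $\sX=\sA$, suppose also that $\{\chi,\gamma\}\neq\{\HP,\HPv\}$. Then $\iota_\chi(\Phi\cup D,P)\not\equiv_\oga\iota_\gamma(\Phi\cup D,P)$ for some data $D$ and some finite safe normal $P$. If $\sX=\sE$, then $D$ can be taken to have at most three literals.
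\end{proposition}

The excluded pair behaves differently because, under $\sA$, giving a named individual further names cannot falsify $\lnot\mop c(x)$.

\begin{proposition}\label{prop:allname}
Let $\sX=\sA$, and let $\Phi$ be convex. Then $\HP$ and $\HPv$ are interchangeable over $\Phi$ at level $\oga$ for $n\LP$ (resp., $sn\LP$) iff $\Phi$ is universal (resp., weakly universal).
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
We first show sufficiency. If $\Phi$ is inconsistent, the only stable expansion of any combination is the set of all sentences. The other entries for ground programs follow from Lemma~\ref{lem:convex} and Proposition~\ref{prop:ground}. If $\Phi$ is singular, so is $\Phi\cup D$, and Proposition~\ref{prop:singular} reduces arbitrary programs to ground ones. The rest of the last row follows from Proposition~\ref{prop:allname}.

For necessity, Proposition~\ref{prop:og} gives the second row. Proposition~\ref{prop:nonconvex} gives convexity wherever it is required, since ground programs are safe. Proposition~\ref{prop:nonsingular} gives singularity, since a difference at level $\oga$ is a difference at every level. Proposition~\ref{prop:allname} and McKinsey's theorem complete the last row. All the separating programs are normal, and under $\sE$ all the programs and data used are finite.
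\end{proof}

\subsection{Combinations without Added Data}

Call a theory \emph{relational} if it contains no function symbols, and hence no constants. Every program covers such a theory. In the next theorem, agreement refers to the combinations $\iota_\chi(\Phi,P)$ themselves.

\begin{theorem}\label{th:nodata}\leavevmode
\begin{enumerate}
\item Let $\Phi$ be equality-free. A mixed pair agrees at level $\oga$ on all ground programs iff $\Phi$ has the $\sU$-intersection property. If $\Phi$ is also relational, this holds iff $\Phi$ is convex.
\item Let $\Phi$ be relational and $x\in\{\oga,\ogr\}$. Then $\HPv$ and $\EBv$ agree at level $x$ on all programs (resp., all safe programs) iff $\Phi$ is universal (resp., weakly universal).
\item Let $\Phi$ be relational and equality-free. All embeddings agree at level $\oga$ on all programs (resp., all safe programs) iff $\Phi$ is Horn (resp., convex and weakly universal).
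\end{enumerate}
Each statement remains true when only normal programs are considered.
\end{theorem}

By Proposition~\ref{prop:rigid}, the ``if'' part of (3) also holds with equality. Furthermore, $\EB$ and $\EH$ have the same stable expansions for safe programs over \emph{every} relational theory, which \cite{BEPT} showed for propositional theories. We can now transfer the original classification to the all-name semantics.

\begin{corollary}\label{cor:allname}
For the six classes of theories, the correspondences that hold under the all-name semantics are those that hold under the any-name semantics, together with $\iota_\HP\equiv_\oga\iota_{\HPv}$ for Horn theories and normal programs.
\end{corollary}
\begin{proof}
For $\FoL$, $\Uni$, $\Horn$, and $\gHorn$, apply Theorem~\ref{th:main}. The class $\Uni$ contains the nonconvex theory $\{p\lor q\}$, and $\gHorn$ contains $\{\exists x.p(x)\}$, which is not weakly universal.

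For $\Prop$ and $\{\emptyset\}$, all cases are settled by Propositions~\ref{prop:ground}, \ref{prop:rigid}, and~\ref{prop:og}, Theorem~\ref{th:nodata}(1), and counterexample (3) in the proof of Theorem~\ref{th:names}. These apply equally to $\sE$ and $\sA$.
\end{proof}

\section{Combinations under Unique and Standard Names}\label{sec:names}

Now let $\sX\in\{\sU,\sS\}$. For ground programs there is an exact criterion that needs no data and no restriction on $\Phi$.

\begin{proposition}\label{prop:namesexact}
A mixed pair agrees at level $\oga$ on $\Phi$ and all ground (normal) programs iff $\Phi$ has the $\sX$-intersection property. Under $\sS$, this is also equivalent to agreement on all normal programs.
\end{proposition}

For the six classes of theories, Table~\ref{tab:names} covers all classes of programs. Normal and disjunctive programs must now be distinguished, because the PIA axioms do not reach disjunctions about names that occur only in $\Phi$.

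\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c||l|l|}
\hline
embeddings & level & unique names & standard names\\
\hline\hline
$\EB,\EH$ & $\epsilon$ & $\FoL\times sn\LP$ & $\FoL\times n\LP$\\
 & $\ogr$ & $\Uni\times n\LP$ & \\
\hline
$\HPv,\EBv$ & $\epsilon$ & $\FoL\times g\LP$ & $\FoL\times g\LP$,\ \ $\Prop\times\LP$\\
 & $\ogr$ & $\Prop\times\LP$ & \\
\hline
$\EB,\EH,\EBv$ & $\oga$ & $\gHorn\times sn\LP$ & \\
\hline
all & $\oga$ & $\gHorn\times g\LP$ & $\Horn\times g\LP$\\
 & & $\Horn\times n\LP$,\ \ $\{\emptyset\}\times\LP$ & $\Horn\times n\LP$,\ \ $\{\emptyset\}\times\LP$\\
\hline
\end{tabular}
\caption{Correspondences under unique names and under standard names.}
\label{tab:names}
\end{table}

\begin{theorem}\label{th:names}
Let $\mathcal X$ be one of the six classes of theories, $\mathcal Y$ one of the six classes of programs, and $\chi\ne\gamma$. Under $\sU$ and under $\sS$, $\iota_\chi(\Phi,P)\equiv_x\iota_\gamma(\Phi,P)$ holds for all $(\Phi,P)\in\mathcal X\times\mathcal Y$ iff it follows from an entry of Table~\ref{tab:names} by passing to smaller classes or to a weaker level.
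\end{theorem}

Every positive entry of \cite[Theorem~6.2]{BEPT} therefore holds under unique names. Under standard names, the entries for $\gHorn$ theories and ground programs fail.

\begin{example}
Let $\Phi=\{\exists x.p(x)\}$ and $P=\{q\leftarrow p(a);\ q\leftarrow p(b)\}$. Under $\sS$ the theory amounts to $p(a)\lor p(b)$. So $q$ belongs to the only expansion of $\iota_\HP(\Phi,P)$, whereas $\iota_\EH(\Phi,P)$ has an expansion that contains none of $p(a)$, $p(b)$, and $q$.
\end{example}

\section{Application to the Semantic Web}\label{sec:web}

Suppose that an ABox may mention individuals that the rules do not mention. Then Theorem~\ref{th:main} shows that, under the any-name semantics, no useful restriction on the TBox makes two embeddings interchangeable for safe rules with negation.

The problem can instead be addressed in the program. Adding facts that mention the function symbols of the ontology makes the program cover it. Lemma~\ref{lem:grounding} and Proposition~\ref{prop:rigid} then give the following.

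\begin{corollary}
Let $P$ cover $\Phi$, and let $\sX\in\{\sE,\sA\}$. If $\Phi$ is convex and $P$ is safe, then $\EB$, $\EH$, and $\EBv$ have the same bases. If $\Phi$ is Horn, all embeddings have the same bases, for arbitrary $P$. In both cases, grounding $P$ leaves these bases unchanged.
\end{corollary}

As noted in \cite{BEPT}, RDF Schema and the OWL~2 profiles are essentially $\gHorn$, hence convex, and OWL~2~RL is essentially Horn. The corresponding results for non-ground rules in \cite[Proposition~6.3 and Section~7]{BEPT} do not assume covering, but they are confined to normal programs without negation. With covering, both negation and disjunction can be allowed.

\section{Discussion}

The quantification over data cannot be deleted from Theorem~\ref{th:main}, even for ground programs. The theory $\{a=b\supset p\lor q\}$ is not convex. Yet for ground $P$, every model of a combination can be replaced by the interpretation with standard names that has the same equality-free ground atoms. The bases are therefore those obtained under $\sS$, where the theory is valid, and so all embeddings agree at level $\oga$.

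Two refinements are not settled here. For a single theory to which no data may be added, our exact criteria under $\sE$ and $\sA$ do not cover every pair and every theory; Theorem~\ref{th:nodata} treats the cases stated there. Under $\sU$ and $\sS$, the classification is complete for the six classes, but for non-ground programs it is only partly a classification of individual theories.

Finally, no decidable syntactic class can replace convexity in Table~\ref{tab:main}. For a sentence $\psi$ and fresh $p,q$, the theory $\{\psi,\,p\lor q\}$ is convex iff $\psi$ is unsatisfiable.

\section{Related Work}

\subsection{Autoepistemic Embeddings}

The propositional embeddings go back to Gelfond and Lifschitz \cite{GL}, Przymusinski \cite{Prz}, Marek and Truszczy\'nski \cite{MT}, Lifschitz and Schwarz \cite{LS}, and Chen \cite{Chen}. The non-ground versions and the comparison problem are due to \cite{BEPT}. That paper also discovered that negation interacts with names for which there are no UNA axioms, and used this to separate the embeddings on particular Horn theories. The any-name part of our Proposition~\ref{prop:nonsingular} develops that idea into tests that work over every nonsingular theory.

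De Bruijn, Eiter, and Tompits \cite{BET} use FO-AEL with standard names for a different purpose: they embed dl-programs, r-hybrid knowledge bases, and hybrid MKNF knowledge bases into it.

\subsection{Convexity and Horn Theories}

Convexity is a classical notion. It appears in McKinsey's work \cite{McK} and, for equalities, in the combination method of Nelson and Oppen \cite{NO}. The connection between Horn theories, least models, and closed-world reasoning was developed by Reiter \cite{Rei} and Makowsky \cite{Mak}. Our characterizations of Horn theories are in the same spirit, with the PIA axioms acting as a closed world assumption on $\Sigma_P$.

Classifying individual ontologies while quantifying over the data follows Lutz and Wolter \cite{LW}. They relate a disjunction property of description logic TBoxes to the existence of canonical models and to the complexity of query answering. What is new here is that these model-theoretic properties mark the exact boundaries between the autoepistemic embeddings.

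\section{Conclusion}\label{sec:concl}

We have determined which first-order theories allow one autoepistemic embedding of logic programs to be replaced by another, independently of the data, under both of Konolige's semantics. For ground programs the answer is governed by convexity. For non-ground programs, names unknown to the program destroy almost every correspondence. Many correspondences return when the program covers the theory or when unique or standard names are assumed. It would be useful to know for which description logics the conditions in Table~\ref{tab:main} are decidable.

\appendix
\section{Proofs for Sections~\ref{sec:comb} and~\ref{sec:names}}

To separate two embeddings at level $\oga$, we exhibit a base of one that is not a base of the other. All auxiliary symbols are fresh.

\subsection*{Proofs for Section~\ref{sec:comb}}

\begin{proof}[Proof of Proposition~\ref{prop:og}]
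The set $\at(\Phi)$ contains neither $p$ nor $q$. Relative to it, the combination amounts to $\Phi$ for $\EB$ and $\EH$, to $\Phi\cup\{p\supset q\}$ for $\HP$, and to $\Phi\cup\{\lnot p,\lnot q\}$ for $\HPv$ and $\EBv$. So $\at(\Phi)$ is a base of every embedding, and the formulas $p\supset q$ and $\lnot p$ distinguish the three resulting expansions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonconvex}]
Let $\Phi\cup A$ entail $\alpha_1\lor\dots\lor\alpha_n$ but no $\alpha_i$. Add to this list all equalities between arguments of the $\alpha_i$ that $\Phi\cup A$ does not entail, and reorder it so that the equalities come first. Put $D_i=A\cup\{\lnot\alpha_1,\dots,\lnot\alpha_i\}$.

Let $k$ be least such that $\Phi\cup D_k$ is inconsistent, and put $\beta=\alpha_k$. Let $j$ be least such that $\Phi\cup D_j\models\beta$. Then $1\le j<k$, and $\Phi\cup D_{j-1}$ entails $\alpha_j\lor\beta$ but neither disjunct. If $\alpha_j$ is not an equality, then $\Phi\cup D_{j-1}$ decides all equalities between its arguments.

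We define an equality-free atom $\alpha$ and extend $D_{j-1}$ to $D$.
\begin{itemize}
\item If $\alpha_j$ is $p(t_1,\dots,t_m)$, let $\alpha=p(c_1,\dots,c_m)$ and add the literals $c_i=t_i$.
\item If $\alpha_j$ is $t=t'$, let $\alpha=r(c)$ and add $c=t$ and $r(t')$.
\end{itemize}
In both cases, also add $\lnot s$ for a propositional symbol $s$, and add $t=t$ for each argument $t$ of $\beta$, to keep these terms in the language. Then $\Phi\cup D$ entails $\alpha\lor\beta$ but neither disjunct; in the second case, interpret $r$ as true of $t'$ alone. Moreover, $\Phi\cup D$ decides all equalities between the constants in $\alpha$. Let $M=\at(\Phi\cup D)$. For the two programs below, the UNA axioms relative to $M$ follow from $\Phi\cup D$.

For $P=\{\alpha\leftarrow\alpha\}$, the set $M$ is a base of $\HP$, $\EB$, and $\EH$. It is not a base of $\HPv$ or $\EBv$, since the PIA axioms give $\lnot\alpha$ and hence $\beta$, which is not in $M$.

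For $P=\{s\leftarrow\alpha\}$, the set $M$ is a base of $\EB$ and $\EH$, since $\mop\alpha$ is false. It is not a base of $\HP$, since $\lnot s$ gives $\lnot\alpha$ and hence $\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:singular}]
A base $M$ for either program contains all ground equalities. So \eqref{eq:exact} applies in every model of $\Phi$, whose only individual is denoted by $a$. Relative to $M$, the two combinations therefore have the same models.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nonsingular}]
Since $\Phi$ is not singular, it is consistent with $a\ne b$ as well as with $a=b$.

\smallskip\noindent\emph{Any-name semantics, first test.} Let
\[
D=\{r(b)\},\qquad P=\{e(a);\ \ q\leftarrow r(x),\naf e(x)\}.
\]
Put $\Psi_0=\Phi\cup\{r(b),e(a)\}$, $\Psi_1=\Psi_0\cup\{\lnot r(a),q\}$, and $M_i=\at(\Psi_i)$. Interpreting $e$ as true of $a$ alone shows that $e(t)\in M_i$ implies $\Phi\cup\{a\ne b\}\models t=a$. Hence, relative to either $M_i$, the antecedent of the second rule holds at $b$ in every model of $\Psi_0$ with $a\ne b$.

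Let $w^*$ be a model of $\Phi$ in which $a=b$, the predicates $e$ and $r$ hold of $a$ alone, and $q$ is false. It lies in $\K_\chi(M_i)$ for $\chi\in\{\HP,\EB,\EH\}$ and $i=0,1$.

The classes $\K_\HP(M_0)$ and $\K_\EB(M_0)$ consist of models of $\Psi_0$, and they include $w^*$ and all models of $\Psi_0\cup\{q\}$. So $M_0$ is a base of $\HP$ and $\EB$. It is not a base of $\EH$: as $\mop q$ is false, $a=b$ is entailed. Nor is it a base of $\HPv$ or $\EBv$: the PIA axioms give $\lnot r(a)$, hence $a\ne b$, hence $q$.

Relative to $M_1$, the same argument shows that the models for $\HPv$ and $\EBv$ are exactly those of $\Psi_1$. So $M_1$ is a base of both. Because of $w^*$, it is not a base of $\EH$. This separates all pairs except $\{\HP,\EB\}$ and $\{\HPv,\EBv\}$.

\smallskip\noindent\emph{Any-name semantics, second test.} Let $D=\{p(b),\,r(c),\,a\ne c\}$ and
\[
P=\{p(a);\ \ q\leftarrow r(x),p(x);\ \ u(x)\leftarrow r(x),\naf p(x);\ \ q\leftarrow u(x)\}.
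\]
Put $\Psi=\Phi\cup D\cup\{p(a)\}$ and $M=\at(\Psi)\cup\{q\}$. No atom with predicate $u$ is in $M$.

Every member of $\K_\HP(M)$ satisfies $\Psi$, and we claim that it satisfies $q$. If $\mop p(x)$ holds at $c$, then $c$ equals a name $t$ with $\Psi\models p(t)$, and the second rule gives $q$. Otherwise the last two rules give $q$.

Conversely, take any model of $\Psi$, let $r$ and $u$ hold of $c$ alone, and make $q$ true. The result lies in $\K_{\HPv}(M)$. These interpretations refute all atoms outside $M$, except possibly those with predicate $u$. The latter are refuted by a member in which $b=c$, $p$ holds of $a$ and $c$, $r$ holds of $c$ alone, $u$ is empty, and $q$ is true. Since $\K_{\HPv}(M)\subseteq\K_\HP(M)$, the set $M$ is a base of $\HP$ and $\HPv$.

Now take a model of $\Phi$ with $b=a\ne c$, in which $p$ holds of $a$ alone, $r$ and $u$ hold of $c$ alone, and $q$ is false. As $\mop u(x)$ is false everywhere, it lies in $\K_\EB(M)$ and $\K_{\EBv}(M)$. So $M$ is a base of neither.

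\smallskip\noindent\emph{All-name semantics.} Fix a model $w$ of $\Phi$ with $a^w\ne b^w$. Let $R$ be the set of names over $\Sigma_\Phi\cup\{a,b\}$ that denote $a^w$. Let
\begin{gather*}
D=\{r(t)\mid t\in R\}\cup\{s(t)\mid t\notin R\},\\
P_1=\{r(a);\ q\leftarrow r(x)\},\qquad P_2=P_1\cup\{s(a)\leftarrow s(a)\}.
\end{gather*}
Put $\Psi_0=\Phi\cup D$, $\Psi_1=\Psi_0\cup\{q\}$, $\Psi_2=\Psi_1\cup\{\lnot s(a)\}$, and $M_i=\at(\Psi_i)$. Expanding $w$ so that $r$ holds of $a$ alone and $s$ is its complement shows, for each $i$, that $s(a)\notin M_i$ and that $r(t)\in M_i$ iff $t\in R$.

Let $w^*$ result from $w$ by reinterpreting $b$ as $a^w$, making $r$ and $s$ true everywhere, and making $q$ false. Every named individual of $w^*$ has a name outside $R$. For $a^w$, this name is $b$. For any other named individual, replace $b$ by $a$ in one of its names; the resulting name denotes that individual in both $w^*$ and $w$. Thus $\mop r(x)$ is false everywhere in $w^*$, relative to each $M_i$. Consequently $w^*$ is a model for $\EB$ and $\EH$ with either program, and for $\EBv$ with $P_1$.

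With $P_1$, the models for $\HP$ and $\HPv$ relative to $M_1$ are those of $\Psi_1$. So $M_1$ is a base of both. Because of $w^*$, it is not a base of $\EB$, $\EH$, or $\EBv$.

It remains to separate these three, for which we use $P_2$. In a model of $D\cup\{\lnot s(a)\}$, all names of the individual $a$ lie in $R$, so $r(x)\land\mop r(x)$ holds at $a$. Hence, relative to $M_0$, the embedding $\EH$ entails $s(a)$ and $\EBv$ entails $q$, and $M_0$ is a base of neither. It is a base of $\EB$, whose models include $w^*$ and all models of $\Psi_1$. Finally, the models for $\EBv$ relative to $M_2$ are exactly those of $\Psi_2$. So $M_2$ is a base of $\EBv$, while $w^*$ shows that it is not a base of $\EH$.
\end{proof}

The next two proofs share a construction. Suppose that $\Phi$ is not universal (resp., not weakly universal). Choose a model $w_0$ of $\Phi$ with a countable substructure $v$ that is not a model of $\Phi$ (resp., has no padding that is a model of $\Phi$). Introduce a constant $c_d$ for each $d\in v$. For an atom $h(x)$, the \emph{detector rules} for $h$ are the single rule $h(x)\leftarrow\naf e(x)$ (resp., the safe rules
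\[
h(x_i)\leftarrow p(\vec x),\naf e(x_i)\qquad\text{and}\qquad h(x_i)\leftarrow e(g(\vec x)),\naf e(x_i)
\]
for all predicate symbols $p$ and function symbols $g$ of $\Phi$ and all argument positions $i$). The choice of $v$ gives the following property.
\begin{quote}
$(*)$ Suppose that the named part of a model of $\Phi$ is a copy of $v$, and that $e(t)$ is true and belongs to $M$ for every name $t$. If the $\HP$-translations of the detector rules hold relative to $M$, then $h(x)$ holds at some individual.
\end{quote}
Indeed, such a model is not its own named part (resp., not a padding of it), and $\lnot\mop e(x)$ holds at every unnamed individual. So the antecedent of some detector rule is satisfied.

\begin{proof}[Proof of Proposition~\ref{prop:allname}]
($\Leftarrow$) Consider the combinations of $\Phi\cup D$ with a normal program $P$ for which $\Phi$ is universal. By Proposition~\ref{prop:ground} we may assume that $P$ is not ground. Let $M$ be a base of $\HP$ or of $\HPv$. Under $\sA$, $c(\vec t\,)\notin M$ implies that $\lnot\mop c(\vec x)$ holds at $\vec t^{\,w}$ in every $w$. Hence $\K_\HP(M)\subseteq\GG_\HP(M)$, and
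\begin{equation}\label{eq:chain}
I:=\at(\GG_\HP(M))\ \subseteq\ \at(\K_\HP(M))\ \subseteq\ \at(\K_{\HPv}(M)).
\end{equation}
In particular $I\subseteq M$. It suffices to show that the three sets are equal, which is clear if $\GG_\HP(M)$ is empty.

Otherwise $I$ is the trace of a member of $\GG_\HP(M)$, by Lemma~\ref{lem:convex} and because the UNA axioms and the conditions for normal rules are preserved by intersections. Lemma~\ref{lem:trim} gives a model $w'$ of $\Phi\cup D$ with trace $I$ in which rules apply only at named individuals. Since $I\subseteq M$, \eqref{eq:exact} applies to $w'$ and the PIA axioms hold. So $w'\in\K_{\HPv}(M)$, and equality holds in \eqref{eq:chain}.

($\Rightarrow$) Suppose that the condition fails, and take $v$ and $w_0$ as above. Expand $v$ by the constants $c_d$ and by a unary function symbol $f$ interpreted as the identity. Let $D$ be the set of all ground literals true in this expansion. The named part of every model of $D$ is a copy of $v$. Let $P$ consist of the facts $e(c_d)$, the detector rules for $r(f(x))$, and the rule
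\[
q\leftarrow r(y),\naf e(y).
\]
Let $M$ consist of the atoms in $D$ and all atoms $e(t)$. Every member of $\K_\HP(M)$ satisfies $M$.

We expand $w_0$ to two members of $\K_\HP(M)$. In both, $e$ holds exactly on $v$, and $f$ is the identity on $v$. In the first, $f$ maps all other individuals to one $d\in v$, $r$ holds of $d$ alone, and $q$ is false. In the second, $f$ is the identity, $r$ holds exactly outside $v$, and $q$ is true. Their traces intersect in $M$, so $M$ is a base of $\HP$.

In any member of $\K_{\HPv}(M)$, some individual satisfies $r$, by $(*)$. It is unnamed, because the PIA axioms give $\lnot r(c_d)$ for all $d$. Hence $q$ holds, and $M$ is not a base of $\HPv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nodata}]
We use the elementary fact that two structures satisfy the same equality-free sentences if there is a surjective homomorphism between them that also reflects all predicates.

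(1) Given a model $w$ of $\Phi$, form the term algebra freely generated by its individuals, and pull back the predicates along the evaluation map. This gives a model of $\Phi$ with unique names and the same equality-free ground atoms. For ground $P$, it lies in $\K_\chi(M)$ whenever $w$ does. So the bases under $\sX$ are those under $\sU$, and Proposition~\ref{prop:namesexact} applies.

Convexity implies the $\sU$-intersection property. For the converse, let $\Phi$ be relational, and let $v_i$ be a countable model of $\Phi\cup A\cup\{\lnot\alpha_i\}$, for $1\le i\le n$. Their product $v$ satisfies $A$ and refutes every $\alpha_i$. Pulling back the predicates of $\Phi$ along the $n$ projections gives $n$ models of $\Phi$ on the domain of $v$. Their intersection is the $\Sigma_\Phi$-reduct of $v$. Name each individual by one constant. The $\sU$-intersection property then shows that this reduct extends to a model of $\Phi$. Extending the other symbols of $v$ arbitrarily yields a model of $\Phi\cup A$ that refutes $\alpha_1\lor\dots\lor\alpha_n$.

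(2) Sufficiency is Proposition~\ref{prop:rigid}(2). For necessity, take $v$ and $w_0$ as above. Let $P$ contain the rule $\alpha\leftarrow\alpha$ for each equality-free ground atom $\alpha$ over $\Sigma_\Phi$ and the $c_d$, and the fact $\alpha$ if $\alpha$ is true in $v$. Add the facts $e(c_d)$, the detector rules for $u(x)$, and $q\leftarrow u(x)$. Let $M$ consist of the facts of $P$ and the trivial equalities.

Expand $w_0$ so that $e$ holds exactly on $v$, $u$ holds exactly outside $v$, and $q$ is false. As $\mop u(x)$ is false everywhere, this is a member of $\K_{\EBv}(M)$ with trace $M$. So $M$ is a base of $\EBv$. In a member of $\K_{\HPv}(M)$, the facts and the PIA axioms make the named part a copy of $v$. By $(*)$, $q$ holds. So $M$ is not a base of $\HPv$.

(3) Sufficiency is Proposition~\ref{prop:rigid}(3). Necessity follows from (1), (2), and McKinsey's theorem.
\end{proof}

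\subsection*{Proofs for Section~\ref{sec:names}}

\begin{proof}[Proof of Proposition~\ref{prop:namesexact}]
Sufficiency follows from Propositions~\ref{prop:ground} and~\ref{prop:rigid}(3). For necessity, suppose that over some signature the intersection $I$ of a nonempty family of traces of admissible models of $\Phi$ is not such a trace. Let $\alpha$ range over the equality-free ground atoms of that signature. Let $P$ consist of all rules $\alpha\leftarrow\alpha$, the facts $\alpha\in I$, and the facts $e(t)$ for all names $t$. Put $M=I\cup\{e(t)\mid t\text{ a name}\}$.

The given family shows that $M$ is a base of $\HP$, $\EB$, and $\EH$. A model for $\HPv$ or $\EBv$ relative to $M$ would have trace $I$ on the original signature, so there is none. Since $I$ omits some atom, $M$ is not a base of these two.

Now add the rules $q\leftarrow\alpha$ for all $\alpha\notin I$. Then $M$ is still a base of $\EB$ and $\EH$. But $\HP$ entails $q$, because every admissible model of $\Phi\cup I$ satisfies some $\alpha\notin I$.
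\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:names}]
The entries of Table~\ref{tab:names} are instances of Propositions~\ref{prop:ground} and~\ref{prop:rigid}. Here we use that propositional theories are universal and covered by every program, that $\gHorn$ theories have the $\sU$-intersection property, and that Horn theories have the $\sS$-intersection property.

For completeness we list counterexamples. They apply to both $\sU$ and $\sS$ unless stated otherwise; (1), (3), and the first half of (7) adapt examples from \cite{BEPT}. We omit trivial equalities from bases and put $Q=\{e(a);\ q\leftarrow p(x)\}$.

\begin{enumerate}
\item \emph{Mixed pairs, $\{\emptyset\}\times gn\LP$, level $\ogr$.} Use $\{e(a);\ q\leftarrow p\}$ and argue as for Proposition~\ref{prop:og}.

\item \emph{Mixed pairs, $\Prop\times gn\LP$ and, under $\sS$, $\gHorn\times gn\LP$, level $\oga$.} The theory $\{p\lor q\}$ lacks both intersection properties, and $\{\exists x.p(x)\}$ lacks the one for $\sS$. Apply Proposition~\ref{prop:namesexact}.

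\item \emph{Under $\sU$: $\{\EB,\EH\}$ on $\{\emptyset\}\times n\LP$, and $\{\HPv,\EBv\}$ on $\{\emptyset\}\times sn\LP$, level $o$.} For $\{p(a);\ p(x)\}$, the expansion with base $\{p(a)\}$ contains $\forall x.\,x=a$ for $\EH$ but not for $\EB$. For $\{p(a);\ q(x)\leftarrow p(x)\}$, the expansion with base $\{p(a),q(a)\}$ contains $\forall x.\,p(x)\supset q(x)$ for $\HPv$ but not for $\EBv$. As there is only one name, these examples also work under $\sE$ and $\sA$.

\item \emph{$\{\HPv,\EBv\}$, $\Horn\times sn\LP$, level $\ogr$.} For $\Phi=\{b=b\}$ and $Q$, both embeddings have the base $\{e(a)\}$. The expansion contains $\lnot p(b)$ only for $\HPv$.

\item \emph{$\{\HPv,\EBv\}$, $\Uni\times sn\LP$ and $\gHorn\times sn\LP$, level $\oga$.} Combine $Q$ with $\{p(b)\lor p(c)\}$ or with $\{\exists x.p(x),\,b=b,\,c=c\}$. Then $\{e(a)\}$ is a base of $\EBv$, while $\HPv$ entails $q$.

\item \emph{All pairs from $\{\EH,\HPv,\EBv\}$, $\Horn\times s\LP$, level $\oga$.} Let $\Phi=\{r(b)\}$ and
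\[
P=\{e(a);\ \ p(x)\mid s(x)\leftarrow r(x);\ \ q\leftarrow p(x);\ \ q\leftarrow s(x)\}.
\]
The set $M=\{e(a),r(b)\}$ is a base of $\EBv$ but not of $\HPv$, and $M\cup\{q\}$ is a base of $\HPv$. Relative to either set, $\EH$ has no model, since $\mop p(b)$ and $\mop s(b)$ are false.

\item \emph{Under $\sU$: pairs containing $\HP$ or $\HPv$, $\gHorn\times sn\LP$, level $\oga$.} Let $\Phi=\{\exists x.p(x)\}$. With $Q$, the set $\{e(a),q\}$ is a base of $\HP$ and $\HPv$. It is not a base of the other three, since $\mop p(x)$ is false everywhere. With $\{e(a);\ q\leftarrow p(x),\naf e(x)\}$, the set $\{e(a)\}$ is a base of $\HP$, since the witness for $p$ may be $a$ or unnamed. It is not a base of $\HPv$, where $\lnot p(a)$ forces an unnamed witness and hence $q$.

\item \emph{Under $\sU$: all pairs from $\{\EB,\EH,\EBv\}$, $\gHorn\times n\LP$, level $\oga$.} Let $\Phi=\{\exists x.p(x)\}$ and $P=\{e(a);\ p(a)\leftarrow p(a);\ q\leftarrow\naf e(x)\}$. As in (7), $M=\{e(a)\}$ is a base of $\EB$ but not of $\EBv$. It is not a base of $\EH$, which excludes unnamed individuals and so entails $p(a)$. The set $M\cup\{q\}$ is a base of $\EBv$. It is not a base of $\EH$, which has a one-element model where $q$ is false.
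\end{enumerate}

It remains to check that these cover all cases not given by the table. For $\{\EB,\EH\}$, the only such cases are under $\sU$ with $n\LP$. Item (3) excludes the levels $o$ and $\epsilon$, and (8) excludes $\gHorn$ and $\FoL$.

For $\{\HPv,\EBv\}$ and non-ground programs, (3) excludes $o$ and $\epsilon$ under $\sU$. Item (5) excludes $\Uni$, $\gHorn$, and $\FoL$. For $\Horn$, items (4) and (6) leave only level $\oga$ with normal programs.

For mixed pairs, (1) leaves only level $\oga$. Item (2) excludes $\Prop$, $\Uni$, and $\FoL$, and under $\sS$ also $\gHorn$. Item (6) excludes non-ground disjunctive programs for $\Horn$ and $\gHorn$. Items (7) and (8) cover the remaining cases for $\gHorn$ under $\sU$.
\end{proof}

\end{document}
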